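\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sm}{\setminus}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[1]{\par\medskip\noindent{\bf Claim #1.}}
\newcommand{\pclaim}[1]{\par\medskip\noindent{\it Proof of Claim #1.}}

\begin{document}

\title{The theta-free graphs:\\ induced linkages and coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theta is a subdivision of $K_{2,3}$, and a graph is theta-free if none of its induced subgraphs is a theta. The $k$-induced disjoint paths problem asks for paths that join $k$ given pairs of vertices, are pairwise disjoint, and have no edges between them. It is NP-complete already for $k=2$. For fixed $k$ it is polynomial on claw-free graphs and on (theta, wheel)-free graphs, and its complexity on theta-free graphs, which include both classes, has been open. We solve it on all theta-free graphs in time $n^{O(\log^2 n)}$, for every fixed $k$. Within the same time one can find, in a theta-free graph, an induced subdivision of any fixed graph, or a hole or an induced tree through $k$ given vertices. The algorithm comes from a decomposition theorem whose cutsets are balanced with respect to the claws that are linked to three terminals. We also prove that theta-free graphs with clique number $\omega$ have chromatic number $O(\omega^2/\log\omega)$, which is best possible up to a constant factor.
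\end{abstract}

\section{Introduction}\label{sec:intro}

We consider finite graphs without loops or multiple edges. A \emph{hole} is an induced cycle on four or more vertices. A \emph{claw} is a copy of $K_{1,3}$, and its \emph{center} is its vertex of degree~3. A \emph{theta} is a subdivision of $K_{2,3}$, possibly $K_{2,3}$ itself. A \emph{wheel} consists of a hole and one further vertex with three or more neighbors on it. A graph is \emph{theta-free} if no induced subgraph of it is a theta, and the terms \emph{claw-free} and \emph{(theta, wheel)-free} are defined in the same way.

The input of the \emph{$k$-induced disjoint paths} problem, also called the \emph{induced linkage} problem, is a graph with $2k$ distinct vertices $s_1,t_1,\dots,s_k,t_k$. The task is to find disjoint induced paths $P_1,\dots,P_k$, where $P_i$ has ends $s_i$ and $t_i$, such that no edge joins two of the paths. If edges between the paths are allowed, the problem is polynomial for fixed $k$ by a theorem of Robertson and Seymour~\cite{rs}. As stated, it is NP-complete for $k=2$ by a theorem of Bienstock~\cite{bienstock}.

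Radovanovi\'c, Trotignon and Vu\v skovi\'c~\cite{part2} decomposed (theta, wheel)-free graphs, along clique cutsets and 2-joins, into graphs that are line graphs up to the deletion of a clique. They used this to color these graphs~\cite{part3} and to solve the induced linkage problem on them in polynomial time for fixed $k$~\cite{part4}. Fiala, Kami\'nski, Lidick\'y and Paulusma~\cite{fklp} had done the latter for claw-free graphs.

Both classes consist of theta-free graphs, for which no comparable description is known. Once wheels are allowed, even the triangle-free members of the class have unbounded treewidth~\cite{st}. Among the open questions on theta-free graphs, Martins and Trotignon~\cite{mt} list the existence of a polynomial time algorithm for induced linkages and the existence of a quadratic $\chi$-binding function. These two questions are the subject of this paper.

\subsection*{The main results and the outline of the paper}

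\begin{theorem}\label{main}
For every fixed $k$, the $k$-induced disjoint paths problem can be solved in time $n^{O(\log^2 n)}$ on theta-free graphs with $n$ vertices.
\end{theorem}

In particular, the problem is not NP-hard on this class unless all of NP can be solved in quasi-polynomial time. We know of no earlier subexponential algorithm, even for $k=2$. We do not reach polynomial time, and that form of the question remains open.

\begin{corollary}\label{cor}
Fix an integer $k$ and a graph $F$. In a theta-free graph on $n$ vertices, each of the following can be found, or shown not to exist, in time $n^{O(\log^2 n)}$: an induced subdivision of $F$; and a hole, an induced path or an induced tree that contains $k$ given vertices.
\end{corollary}

All line graphs are theta-free, so we cannot hope for small balanced cutsets in the usual sense. We therefore count only the claws that extend to an induced tree reaching three terminals. If there is no such claw, the three-in-a-tree theorem of Chudnovsky and Seymour~\cite{cs} reduces the problem to that of Robertson and Seymour. Otherwise we show that these claws can be split in a balanced way by a cutset that meets the unknown solution in a bounded number of vertices and belongs to a short list. No control over wheels is needed.

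The use of the three-in-a-tree theorem as a source of cutsets goes back to Chudnovsky, Pilipczuk, Pilipczuk and Thomass\'e~\cite{cppt}, who applied it to stable sets in graphs with no long claw. Measuring progress by a count of small induced subgraphs is familiar from the quasi-polynomial algorithms for that problem, see~\cite{ppr}.

For the second question we give a complete answer.

\begin{theorem}\label{th:color}
Every theta-free graph with clique number $\omega\ge 2$ has chromatic number $O(\omega^2/\log\omega)$, and this order of magnitude is attained.
\end{theorem}

A polynomial bound was known from the work of Bourneuf, Buci\'c, Cook and Davies~\cite{bbcd} and of Gir\~ao and Hunter~\cite{gh}. The proof of Theorem~\ref{th:color} is short and independent of the rest of the paper.

Section~\ref{sec:statement} states the decomposition theorem, and Section~\ref{sec:strips} collects facts on strip decompositions. Sections~\ref{sec:two} and~\ref{sec:tripods} contain the two main lemmas, which Section~\ref{sec:proof} combines to prove the decomposition theorem. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{sec:algo}, and Theorem~\ref{th:color} in Section~\ref{sec:color}.

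\subsection*{Terminology and notations}

We often identify a set of vertices with the subgraph that it induces. For $X\subseteq V(G)$, the set of vertices outside $X$ with a neighbor in $X$ is $N(X)$, and $N[X]=N(X)\cup X$. The largest size of a stable subset of $X$ is $\alpha(X)$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them, and \emph{complete} if they are disjoint and all edges between them are present. Since $K_{2,3}$ is a theta, the following holds in every theta-free graph.
\begin{quote}
$(*)$\quad If $u,v$ are distinct and non-adjacent, then $\alpha(N(u)\cap N(v))\le 2$. The common neighbors of three pairwise non-adjacent vertices form a clique.
\end{quote}
Up to the end of Section~\ref{sec:algo}, an integer $k\ge2$ is fixed. The words \emph{constant} and \emph{bounded}, and the $O$-notation, allow a dependence on $k$ and on nothing else.

\section{Statement of the decomposition theorem}\label{sec:statement}

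An \emph{instance} is a graph $G$ with $2k$ distinct vertices $s_1,t_1,\dots,s_k,t_k$, called \emph{terminals}, each of degree at most~1. The degree condition costs nothing: attaching a pendant vertex to each terminal creates no theta and gives an equivalent problem. We identify a solution with its vertex set $P$. Note that $G[P]$ is bipartite and has maximum degree at most~2.

A \emph{tripod} is an induced subgraph $T$ of $G$ that is a subdivision of a claw and whose three leaves are terminals. Its \emph{center} is its vertex of degree~3, and its \emph{legs} are its three paths from the center to the leaves. The \emph{claw of $T$} consists of the center and its three neighbors in $T$. A claw is \emph{essential} if it is the claw of some tripod. An instance with no essential claw is \emph{basic}. Thus an instance is basic exactly when no induced tree contains three terminals.

We next describe the cutsets that our algorithm will try. The following lemma is a variant of the clique versus stable set argument of Yannakakis~\cite{yan}.

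\begin{lemma}\label{l:cont}
Given a graph $G$ on $n$ vertices, one can compute in time $n^{O(\log n)}$ a family $\F$ of subsets of $V(G)$ with the following property. If $K$ and $P$ are disjoint, $\alpha(K)\le1000$, and $G[P]$ has maximum degree at most~2, then some $X\in\F$ contains $K$ and is disjoint from $P$.
\end{lemma}

\begin{proof}
Start with $X=\emptyset$ and $U=V(G)$. We maintain that $K\subseteq X\cup U$ and $X\cap P=\emptyset$. While $U\ne\emptyset$, let $U'$ be the set of $v\in U$ with $|N[v]\cap U|>|U|/2000$, and do one of the following.

If there is a vertex $p\in P\cap U'$, add $N(p)\sm P$ to $X$ and replace $U$ by $U\sm N[p]$. Otherwise, add $U'$ to $X$, choose a maximal stable subset $I$ of $(K\cap U)\sm U'$, and replace $U$ by $U\cap N[I]$. In this second case the size of $U$ is at least halved, because $|I|\le 1000$.

There are $O(\log n)$ rounds. Each is determined by at most 1000 vertices, namely $p$ and its neighbors in $P$, or the set $I$. Let $\F$ consist of the outcomes of all such sequences of choices.
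\end{proof}

Let $\F_0$ consist of the members of $\F$, the sets $\emptyset$ and $V(G)$, and all singletons. Let $\F_{t+1}$ consist of the sets $X\cup Y$, $X\sm Y$ and $N[X]$, and the components of $G[X]$, for all $X,Y\in\F_t$. For constant $t$, the family $\F_t$ can be listed in time $n^{O(\log n)}$.

Now let $P$ be a solution. A set $Z$ is \emph{$t$-cheap} if $Z\in\F_t$ and $|Z\cap P|\le t$. We call a set \emph{cheap} when it is $t$-cheap for a bounded $t$. A union of boundedly many cheap sets is cheap, and $N[p]$ is cheap for $p\in P$. Every set $K$ with $\alpha(K)\le 1000$ is contained in a cheap set, because $|K\cap P|\le 2000$ and Lemma~\ref{l:cont} applies to $K\sm P$.

For $Z\subseteq V(G)$, let $G_Z$ be the instance obtained from $G$ by deleting
\[
\bigl(Z\cup N(Z\cap P)\bigr)\sm P .
\]
It still has the solution $P$. If $Z\subseteq Z'$, then $G_{Z'}$ is an induced subgraph of $G_Z$.

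\begin{theorem}\label{th:dec}
There are constants $t$ and $\eps\in(0,1/3]$ such that the following holds. Let $G$ be a theta-free instance with $\nu\ge1$ essential claws, and let $P$ be a solution. Then there is a $t$-cheap set $Z$ such that every component of $G_Z\sm Z$ contains at most $(1-\eps)\nu$ essential claws of $G_Z$.
\end{theorem}

\section{Properties of strip decompositions}\label{sec:strips}

Let $G$ be a graph and let $S$ be a set of vertices, called \emph{roots}. A \emph{strip decomposition} of $(G,S)$ (an extended strip decomposition in~\cite{cs}) consists of:
\begin{itemize}
\item a simple graph $H$ with no isolated vertex, whose vertices we call \emph{nodes};
\item a partition of $V(G)$ into possibly empty sets $\eta(v)$, $\eta(e)$ and $\eta(\Delta)$, one for each node $v$, edge $e$ and triangle $\Delta$ of $H$;
\item an \emph{interface} $\eta(e,v)\subseteq\eta(e)$ for each edge $e$ and each end $v$ of $e$.
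\end{itemize}
The union of the interfaces at $v$ is the \emph{junction} $J_v$. We require the following.
\begin{itemize}
\item[(i)] For distinct edges $e,f$, vertices $x\in\eta(e)$ and $y\in\eta(f)$ are adjacent if and only if $e$ and $f$ have a common end $v$ with $x\in\eta(e,v)$ and $y\in\eta(f,v)$.
\item[(ii)] $N(\eta(v))\subseteq J_v$ for every node $v$.
\item[(iii)] Every vertex of $N(\eta(\Delta))$ lies in $\eta(e,u)\cap\eta(e,v)$ for some edge $e=uv$ of $\Delta$.
\item[(iv)] For every root $s$ there is a node $w$ of degree~1 with $J_w=\{s\}$.
\end{itemize}

\begin{theorem}[Chudnovsky and Seymour {\cite[Section~6]{cs}}, see also \cite{cppt}]\label{th:cs}
Given $G$ and $S$, one can find in polynomial time either an induced tree that contains at least three vertices of $S$, or a strip decomposition of $(G,S)$.
\end{theorem}

The theorem is usually stated for a connected graph with at least two roots. The version above follows by working in each component, and representing a component with at most one root by a single edge of $H$.

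We call the sets $\eta(v)$ and $\eta(\Delta)$ \emph{pockets}. The \emph{particle} $A(e)$ of an edge $e=uv$ is the union of $\eta(e)$, $\eta(u)$, $\eta(v)$ and the sets $\eta(\Delta)$ for the triangles $\Delta$ that contain $e$. Every vertex lies in some particle. We have
\[
N(A(e))\subseteq (J_u\cup J_v)\sm\eta(e),
\]
and a root that lies in $A(e)$ is the only vertex of $J_u$ or of $J_v$. A set is \emph{enclosed} if it is contained in a particle and contains no root. The next lemma is a variant of a lemma of~\cite{cppt}.

\begin{lemma}\label{l:three}
Consider pairwise anticomplete connected sets. One of them is enclosed in each of the following situations:
\begin{itemize}
\item[(1)] two of them meet the same junction;
\item[(2)] three of them meet $N[A(e)]$, for some edge $e$;
\item[(3)] two of them meet $N[Y]$, for some pocket $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $X$ and $X'$ meet $J_v$, so that $|J_v|\ge2$. By (i), the set $(X\cup X')\cap J_v$ lies in a single interface $\eta(e,v)$, say with $e=uv$. If $X$ misses $\eta(e,u)$, then $X\subseteq(\eta(e)\cup\eta(v))\sm\eta(e,u)$, and so $X$ is enclosed. The same goes for $X'$. If both meet $\eta(e,u)$, then $|J_u|\ge2$ and both miss $J_u\sm\eta(e)$. So both lie in $A(e)$, which contains no root.

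(2) Let $e=uv$. A connected set that meets $N[A(e)]$ and misses $J_u\cup J_v$ is enclosed. If all three sets meet $J_u\cup J_v$, then (1) applies.

(3) A subset of $Y$ is enclosed, so we may assume that both sets meet $N(Y)$. By (ii) and (iii), any two vertices of $N(Y)$ lie in a common junction, and (1) applies.
\end{proof}

Suppose that for every node $v$ we have selected an edge $e_v$ incident with $v$. Put $K_v=J_v\sm\eta(e_v)$. For an edge $e=uv$, let $K(e)$ be the union of the sets $K_w$, where $w$ ranges over the at most four ends of $e_u$ and $e_v$.

\begin{lemma}\label{l:isolate}
Let $e=uv$. A connected set $X$ that meets $N[A(e)]$ and misses $K(e)$ is contained in one of $A(e)$, $A(e_u)$, $A(e_v)$.
\end{lemma}

\begin{proof}
If $X\not\subseteq A(e)$, then $X$ meets $J_u\cup J_v$, and hence meets $\eta(f)$ for some $f\in\{e_u,e_v\}$. Suppose that $X\not\subseteq A(f)$, and take a shortest path in $X$ from $\eta(f)$ to a vertex outside $A(f)$. Its interior is empty or lies in one pocket. By (i)--(iii), its ends lie in distinct interfaces at some end $w$ of $f$. So one of them is in $K_w$, a contradiction.
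\end{proof}

Basic instances are handled in the same way as line graphs.

\begin{lemma}\label{l:basic}
There is a polynomial time algorithm that, given an instance, either solves it or reports that it is not basic.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th:cs} with the terminals as roots. We may assume that it returns a strip decomposition. A \emph{rung} of $e=uv$ is a path in $\eta(e)$, possibly a single vertex, from $\eta(e,u)$ to $\eta(e,v)$. Delete from $H$ the edges that have no rung, and call the result $H'$. Each terminal corresponds to a node by (iv). We show that the instance has a solution if and only if $H'$ has $k$ vertex-disjoint paths joining the corresponding pairs of nodes. Such paths can be found in polynomial time~\cite{rs}.

Given the paths in $H'$, replace each of their edges by a rung. By (i) and (iv) we obtain $k$ pairwise anticomplete connected sets, the $i$th of which contains $s_i$ and $t_i$. Each contains the required induced path.

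Conversely, let $P_1,\dots,P_k$ be a solution, and let $V_i$ be the set of nodes $v$ such that $P_i$ meets $J_v$. By Lemma~\ref{l:three}(1), the sets $V_i$ are disjoint. It remains to see that each is connected in $H'$. Let $q,q'$ be consecutive on $P_i$ among the vertices that lie in junctions. Either the subpath between them lies in one set $\eta(e)$, or by (i)--(iii) they lie in a common junction. Also, a vertex in two junctions is itself a rung. It follows that $V_i$ is connected in $H'$.
\end{proof}

\section{Separating two vertices}\label{sec:two}

In this section $G$ is a theta-free instance with a solution $P$. Whenever we have a strip decomposition of a graph whose vertex set is contained in $V(G)$, we select the edges $e_v$ as follows. If $J_v$ meets $P$, we choose $e_v$ so that $\eta(e_v,v)$ meets $P$. Otherwise, we choose $e_v$ so as to maximize $\alpha(\eta(e_v,v))$, computed in $G$.

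\begin{lemma}\label{l:Kv}
In a strip decomposition of an induced subgraph of $G$, every set $K_v$ is contained in a cheap set.
\end{lemma}

\begin{proof}
If $\eta(e_v,v)$ contains a vertex $p\in P$, then $K_v\subseteq N[p]$. Otherwise, recall that the interfaces at $v$ are pairwise complete. If $\alpha(\eta(e_v,v))\le2$, then $\alpha(J_v)\le 2$. If not, then $K_v$ is a clique by $(*)$.
\end{proof}

The next lemma is trivial when $y$ has few neighbors in $P$. Its point is that $y$ and $y'$ may both have many.

\begin{lemma}\label{l:cut}
For any two distinct non-adjacent vertices $y,y'$ of $G$, there is a cheap set $Z\subseteq V(G)\sm\{y,y'\}$ such that $y$ and $y'$ lie in distinct components of $G\sm Z$.
\end{lemma}

\begin{proof}
Partition $N(y)\cap P$ into stable sets $S_1$ and $S_2$, and let $S$ be one of them. Let $G'$ be obtained from the subgraph induced by $(V(G)\sm N[y])\cup S$ by adding edges so that the neighborhood of each $s\in S$ becomes a clique. We call the added edges \emph{fake}. No fake edge has an end in $S$.

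\claim{1} No induced tree of $G'$ contains three vertices of $S$.

\pclaim{1} Suppose otherwise, and let $T$ be such a tree with as few vertices as possible. Every vertex of $S\cap T$ is a leaf of $T$, so $T$ is a subdivided claw whose set of leaves is $S\cap T$.

Suppose that $T$ has a fake edge $qq'$, with $q$ closer to the center than $q'$. Let $s\in S$ be a common neighbor of $q$ and $q'$. Then $s\notin T$. Since the neighbors of $s$ form a clique, $q$ and $q'$ are its only neighbors in $T$. The component of $T\sm q$ that contains $q'$ has at least two vertices, and replacing it by $s$ gives a smaller tree, a contradiction.

So $T$ is an induced subgraph of $G$, and $T\cup\{y\}$ is a theta. This proves Claim~1.

\medskip
By Theorem~\ref{th:cs}, $(G',S)$ has a strip decomposition.

\claim{2} Every set $K_v$ is contained in a cheap set.

\pclaim{2} Suppose that $\eta(e_v,v)$ contains a vertex $p\in P$. Every vertex of $K_v$ is adjacent in $G'$ to $p$, and hence adjacent in $G$ to $p$ or to a neighbor of $p$ in $S$. So $K_v$ lies in the cheap set $N[P\cap N[p]]$.

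Now suppose that $J_v$ misses $P$. It is enough to show that no fake edge joins two distinct interfaces at $v$, for then the proof of Lemma~\ref{l:Kv} applies. So let $q\in\eta(f,v)$ and $q'\in\eta(f',v)$, where $f\ne f'$, have a common neighbor $s\in S$. Let $w$ be the node of degree~1 with $J_w=\{s\}$, and let $e=wu$ be its edge. We may assume that $f\ne e$. By (i), $s\in J_u$ and $u$ is an end of $f$. Since $s\in P$ we have $u\ne v$, and so $f=uv$. The same argument shows that $f'$ is either $uv$ or $e$. Hence $f'=e$ and $v=w$, which is impossible as $v$ has degree at least~2. This proves Claim~2.

\medskip
Choose $e=uv$ with $y'\in A(e)$, and a cheap set $X(S)\supseteq K(e)$. Having done this for $S_1$ and for $S_2$, put $X=(X(S_1)\cup X(S_2))\sm\{y'\}$, and let $D$ be the component of $G\sm(N[y]\cup X)$ that contains $y'$.

Fix $S\in\{S_1,S_2\}$ again. Every component of $D\sm\{y'\}$ has a neighbor of $y'$, so Lemma~\ref{l:isolate} gives $D\subseteq A(e)\cup A(e_u)\cup A(e_v)$. By Lemma~\ref{l:three}(2), the closed neighborhood of a particle contains at most two vertices of $S$. Hence $|N(D)\cap S|\le6$. Since $N(D)\subseteq N(y)\cup X$, the set $Z=N(D)$ is cheap, and it separates $y$ from $y'$.
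\end{proof}

\section{Families of tripods}\label{sec:tripods}

Let $T$ be a tripod of a theta-free instance $G$, with center $x$ and claw $C$. Let $G_T$ be the subgraph of $G$ induced by
\[
(V(G)\sm N[C])\cup(V(T)\sm\{x\}),
\]
and take the three vertices of $C\sm\{x\}$ as roots. They have degree at most~1 in $G_T$, and they are the only neighbors of $x$ there. A minimal induced tree of $G_T$ containing all three would form a theta with $x$. So by Theorem~\ref{th:cs}, $G_T$ has a strip decomposition, and we fix one.

A leg $Q$ of $T$ \emph{avoids} a set $X\subseteq V(G_T)$ if $Q\sm x$ is anticomplete to $X$. In that case $Q$ is anticomplete to $X\sm N[C]$. The three legs, with $x$ removed, are pairwise anticomplete and each contains a root. So by Lemma~\ref{l:three},
\begin{quote}
$(**)$\quad every particle is avoided by at least one leg, and every pocket by at least two.
\end{quote}

Roughly speaking, the next lemma says that in a large family of tripods, it cannot happen that each sees the claws of all the others inside a single particle.

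\begin{lemma}\label{l:tripods}
There is a constant $m_0$ such that no theta-free instance has a vertex $r$, tripods $T_1,\dots,T_{m_0}$ with the same three leaves and with claws $C_1,\dots,C_{m_0}$, a particle $A_i$ of each $G_{T_i}$, and connected sets $M_1,\dots,M_{m_0}$, such that
\[
C_i\cup\{r\}\subseteq M_i\subseteq A_j\sm N[C_j]\qquad\text{for all } i\ne j .
\]
\end{lemma}

\begin{proof}
Let $R$ be such that every 9-coloring of the edges of $K_R$ has a monochromatic triangle. Put $\rho=3R$ and $m_0=\rho+3(\rho+2)$, and suppose that the objects exist. Let $x_i$ be the center of $T_i$, and write $G_i$ for $G_{T_i}$. We will repeatedly use the following remark. If a leg of $T_i$ avoids a set that contains $C_j$, where $j\ne i$, then the leg misses $N[C_j]$, and so it is a path of $G_j$.

\claim{1} Let $I$ be a set of $\rho$ indices. For $j\in I$, let $f_j$ be an edge of the decomposition of $G_j$ whose particle $B_j$ contains $C_i$ for all $i\in I\sm\{j\}$. Then there are distinct $h,i,j\in I$, legs $Q_h$ of $T_h$ and $Q_i$ of $T_i$ that avoid $B_h$ and $B_i$ respectively, an end $v$ of $f_j$, and a pocket $Y$ of $G_j$, such that in $G_j$:
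\begin{itemize}
\item[(a)] both $Q_h$ and $Q_i$ meet $J_v\sm\eta(f_j)$;
\item[(b)] $x_i\in Y$ and $N(Y)\cap B_j\subseteq\eta(f_j,v)$;
\item[(c)] starting from $x_i$, the first vertex of $Q_i$ outside $Y$ is not in $\eta(f_j)$.
\end{itemize}

\pclaim{1} By $(**)$, each $T_i$ has a leg $Q_i$ that avoids $B_i$. Keep $R$ indices for which these legs end at the same terminal $c$. Then $c$ lies in no $B_j$. So for $i\ne j$, the path $Q_i$ of $G_j$ starts in $B_j$ and leaves it. It therefore \emph{crosses} some end $v$ of $f_j$, by which we mean that it meets $J_v\sm\eta(f_j)$.

Number the two ends of each $f_j$. Color a pair $i<j$ by the set of ends of $f_j$ crossed by $Q_i$ together with the set of ends of $f_i$ crossed by $Q_j$. There are nine colors, so there is a monochromatic triple. Let $i$ be its middle index.

Let $w$ be the first vertex of $Q_i$ that is outside the particle of one of the other two indices. Call such an index $j$, and call the remaining index $h$. Then $w\in J_v\sm\eta(f_j)$ for an end $v$ of $f_j$. Since $h$ and $i$ are on the same side of $j$, the leg $Q_h$ crosses $v$ as well, which gives (a).

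By (a), every vertex of $\eta(f_j,v)$ has a neighbor in $Q_h$. The part $Q'$ of $Q_i$ before $w$ lies in $B_h\sm N[C_h]$, so it is anticomplete to $Q_h$, and hence it misses $\eta(f_j,v)$. The last vertex of $Q'$ is in $B_j$ and is adjacent to $w$. So it lies in a pocket $Y$, which is $\eta(v)$ or $\eta(\Delta)$ for a triangle $\Delta$ containing $f_j$. In both cases $N(Y)\cap B_j\subseteq\eta(f_j,v)$. As $Q'\subseteq B_j$, it follows that $Q'\subseteq Y$. This gives (b) and (c), and proves Claim~1.

\medskip
Call an index $j$ \emph{deep} if some pocket $Y_j$ of $G_j$ contains $C_i$ for all $i\ne j$.

\claim{2} Fewer than $\rho$ indices are not deep.

\pclaim{2} Apply Claim~1 to any $\rho$ indices, with $B_j=A_j$. We show that the resulting index $j$ is deep. Let $g\ne j$ be any index. It differs from $h$ or from $i$, so $M_g$ is anticomplete to $Q_h$ or to $Q_i$. By (a), $M_g$ misses $\eta(f_j,v)$. Thus $\bigcup_{g\ne j}M_g$ is a connected subset of $A_j\sm\eta(f_j,v)$ that contains $x_i$. By (b), it is contained in $Y$. This proves Claim~2.

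\medskip
By Claim~2 and $(**)$, we can name the three leaves $a,b,c$ and find a set $I$ of $\rho+2$ deep indices such that, for $j\in I$, the legs of $T_j$ that end at $b$ and at $c$ avoid $Y_j$. Let $L_j=N(Y_j)$, taken in $G_j$. By (i)--(iii), the sets $L_j\cap\eta(f)$ partition $L_j$ and are pairwise complete, and $Y_j\subseteq A(f)$ whenever $L_j$ meets $\eta(f)$.

For distinct $i,j\in I$, the leg of $T_i$ that ends at $b$ is a path of $G_j$ that starts in $Y_j$ and ends outside it. Let $b_{ij}\in L_j$ be its first vertex outside $Y_j$, and define $c_{ij}$ similarly. These two vertices are distinct and non-adjacent, so they lie in the same set $\eta(f)$.

\claim{3} At most two indices $j\in I$ satisfy $\alpha(L_j)\le2$.

\pclaim{3} Suppose that there are three, and let $g,h,j$ be these indices in any order. As $\alpha(L_j)\le2$,
\begin{equation}\label{eq:touch}
\text{each of $b_{gj},c_{gj}$ is equal or adjacent to one of $b_{hj},c_{hj}$.}
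\end{equation}
The vertices $b_{hj}$ and $c_{hj}$ lie on legs that avoid $Y_h$, so $b_{gj}\notin Y_h$. In other words, the leg of $T_g$ to $b$ leaves $Y_h$ no later than it leaves $Y_j$. By symmetry $b_{gh}=b_{gj}$, and we call this vertex $b_g$. We define $c_g$ likewise.

In $G_g$, the vertices $b_h$ and $c_h$ lie in one set $\eta(f)$, with $Y_g\subseteq A(f)$. By~\eqref{eq:touch}, the legs of $T_g$ to $b$ and to $c$ do not avoid $A(f)$. So by $(**)$ the leg of $T_g$ to $a$ avoids $A(f)$, and hence avoids $Y_g$.

This holds for each of the three indices. Therefore the leg of $T_g$ to $a$ is also a path of $G_j$ that starts in $Y_j$ and ends outside it. It meets $L_j$ in a vertex that forms a stable set of size~3 with $b_g$ and $c_g$, a contradiction. This proves Claim~3.

\medskip
So there are $\rho$ indices $j\in I$ with $\alpha(L_j)\ge3$. For each of them, a stable set of size~3 in $L_j$ lies in one set $\eta(f_j)$, and $L_j\sm\eta(f_j)$ is a clique by $(*)$. Hence $b_{ij},c_{ij}\in\eta(f_j)$ for all $i\in I\sm\{j\}$.

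Since $Y_j\subseteq A(f_j)$, we may apply Claim~1 to these edges $f_j$. The pocket that it yields contains $x_i$, so it is $Y_j$. By (c), some vertex of $T_i\sm x_i$ lies in $L_j\sm\eta(f_j)$. This vertex is adjacent to both $b_{ij}$ and $c_{ij}$, which lie in distinct components of $T_i\sm x_i$. This is impossible.
\end{proof}

\section{Proof of Theorem~\ref{th:dec}}\label{sec:proof}

Put $m=\binom{2k}{3}m_0$ and $\eps=1/(10m)$. The cheap sets built below are all $t$-cheap for some $t$ that depends only on $k$, and this is our choice of $t$.

Suppose that the theorem fails for $G$ and $P$. Then for every $t$-cheap set $Z$, some component $D(Z)$ of $G_Z\sm Z$ contains more than $(1-\eps)\nu$ essential claws of $G_Z$. These claws are also essential in $G$. As $\eps<1/2$, the component is unique, and $D(Z')\subseteq D(Z)$ whenever $Z\subseteq Z'$.

Let $t_1$ be a constant such that any union of 16 sets given by Lemma~\ref{l:cut} is $t_1$-cheap. An essential claw $C$ of $G$ is \emph{remote} if $D(Z)\cap N[C]=\emptyset$ for some $t_1$-cheap set $Z$.

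\claim{1} At most $8\eps\nu$ essential claws are not remote.

\pclaim{1} Let $\mathcal C$ be the set of these claws. Suppose that $C,C'\in\mathcal C$ are anticomplete. Apply Lemma~\ref{l:cut} to each of the 16 pairs in $C\times C'$, and let $Z$ be the union of the resulting sets. Then $D(Z)$ cannot meet both $N[C]$ and $N[C']$, a contradiction. So no two members of $\mathcal C$ are anticomplete.

Let $U$ be the set of vertices $u$ such that $N[u]$ meets at least $|\mathcal C|/4$ members of $\mathcal C$. By the above, $U$ meets every member of $\mathcal C$. If $\alpha(U)<32$, put $K=U$. Otherwise take a stable set $\{u_1,\dots,u_{32}\}\subseteq U$ and put
\[
K=\bigcup_{i<j}N(u_i)\cap N(u_j).
\]
Then $\alpha(K)\le 992$ by $(*)$. A claw that misses $K$ meets at most four of the sets $N[u_i]$. So if $K$ meets a fraction $\beta$ of $\mathcal C$, then $32/4\le 4+32\beta$, that is, $\beta\ge1/8$.

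In both cases $K$ meets at least $|\mathcal C|/8$ essential claws and is contained in a cheap set $Z$. None of these claws lies in $D(Z)$, so $|\mathcal C|/8\le\eps\nu$. This proves Claim~1.

\medskip
For every essential claw $C$ of $G$, fix a tripod $T(C)$ whose claw is $C$.

\claim{2} For every remote claw $C$ there is a cheap set $Z(C)$ such that $D(Z(C))$ misses $N[C]$ and is contained in a particle of $G_{T(C)}$.

\pclaim{2} Let $Z$ be $t_1$-cheap with $D(Z)\cap N[C]=\emptyset$. Then $D(Z)\subseteq V(G_{T(C)})$, and we work in the strip decomposition of this graph. Call a vertex of $D(Z)$ \emph{marked} if it is a terminal or has a neighbor in $Z\cap P$. By the definition of $G_Z$, all marked vertices are in $P$, so there are at most $2k+2t_1$ of them. By Lemma~\ref{l:Kv}, there is a cheap set $Z_1\supseteq Z$ that contains $K_u$ for every node $u$ such that $\eta(u)$ has a marked vertex.

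For each marked vertex $q$ we put at most three edges into a set $E$:
\begin{itemize}
\item if $q\in\eta(e)$, the edge $e$;
\item if $q\in\eta(\Delta)$, the edges of $\Delta$;
\item if $q\in\eta(u)$, the edge $e_u$ and all edges $e$ such that $\eta(e,u)$ meets $P$ (there are at most two of the latter, as $G[P]$ has no triangle).
\end{itemize}

Let $C'\subseteq D(Z)$ be the claw of a tripod $T'$ of $G_{Z_1}$, with center $x'$. We show that $C'$ meets $A(e)$ for some $e\in E$. Follow each leg of $T'$, starting at the neighbor of $x'$, for as long as it stays in $D(Z)$. A leg can leave $D(Z)$ only through $Z\cap P$. So we obtain three pairwise anticomplete paths, each from a neighbor of $x'$ to a marked vertex. Apply Lemma~\ref{l:three}(2) to a particle that contains $x'$. One of the three paths, say $Q$ with marked end $q$, is contained in a particle $A(e)$.

If $q$ lies in the set of an edge or of a triangle, then $e\in E$. Suppose that $q\in\eta(u)$. If $Q\subseteq\eta(u)$, then $Q\subseteq A(e_u)$. Otherwise $Q$ meets $\eta(e,u)$. The vertices of $J_u$ that remain in $G_{Z_1}$ lie in $\eta(e_u)\cup P$, so again $e\in E$.

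By Lemma~\ref{l:Kv}, there is a cheap set $Z(C)\supseteq Z_1$ that contains $K(e)$ for all $e\in E$. The set $D(Z(C))\subseteq D(Z)$ contains an essential claw of $G_{Z(C)}$, and this claw is essential in $G_{Z_1}$. So $D(Z(C))$ meets $A(e)$ for some $e\in E$, and by Lemma~\ref{l:isolate} it is contained in a particle. This proves Claim~2.

\medskip
Put $Z(C)=\emptyset$ when $C$ is not remote. Choose essential claws $C_1,\dots,C_m$ of $G$ uniformly and independently at random, and let
\[
M_i=D\Bigl(\bigcup_{j\ne i}Z(C_j)\Bigr).
\]
The set $M_i$ is independent of $C_i$, so the probability that $C_i\not\subseteq M_i$ is at most $\eps$. By Claim~1, the probability that $C_i$ is not remote is at most $8\eps$. Since $9m\eps<1$, there is a choice in which every $C_i$ is remote and contained in $M_i$.

Take a vertex $r$ of $D(\bigcup_jZ(C_j))$. It belongs to every $M_i$. For $i\ne j$ we have $M_i\subseteq D(Z(C_j))$, and by Claim~2 the latter set misses $N[C_j]$ and lies in a particle of $G_{T(C_j)}$. Finally, $m_0$ of the tripods $T(C_i)$ have the same three leaves. This contradicts Lemma~\ref{l:tripods}.\hfill$\Box$

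\section{Linkage algorithm}\label{sec:algo}

We want to treat the two sides of a cutset one after the other without increasing $k$. To this end, the part of the solution that lies on the other side is kept in the graph, in a shortened form.

Let $G$ be a theta-free instance with a solution $P$, and let $D\subseteq V(G)$. Put $W=P\cap N[P\sm D]$, and let $G^*$ be the subgraph induced by $P\cup(D\sm N(W))$. In $G^*$, all neighbors of a vertex of $W$ are in $P$, and all neighbors of a vertex of $P\sm D$ are in $W$. Every component of $G[P\sm D]$ is a path. For each such path with at least three vertices, delete its interior from $G^*$ and join its ends by an edge. The resulting instance is the \emph{block} $G\langle D,P\rangle$. Note that $G^*$ is a subdivision of the block.

\begin{lemma}\label{l:block}
The block $G\langle D,P\rangle$ has the following properties.
\begin{itemize}
\item[(1)] It is theta-free and has a solution.
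\item[(2)] Each of its essential claws is contained in $D$ and is essential in $G[D\cup P]$.
\item[(3)] If $L$ is a solution of the block, then the components of $G[(L\cap D)\cup(P\sm D)]$ that contain terminals form a solution $P'$ of $G$, and $P'\cap D=L\cap D$.
\end{itemize}
\end{lemma}

\begin{proof}
Shortening $P$ gives a solution of the block. Conversely, subdividing the new edges turns a theta, a tripod or a solution of the block into a theta, a tripod or a solution of $G^*$. This gives (1). The center of a claw is not in $W$, so neither it nor any of its neighbors is in $P\sm D$. This gives (2).

For (3), let $P'$ be the solution of $G^*$ obtained from $L$. Suppose that a vertex $p\in P\sm D$ has a neighbor $w\in P'$. Then $w\in W$. So the degree of $w$ in $G^*$ is 1 if $w$ is a terminal and 2 otherwise, and this equals its degree in $G[P']$. Hence $p\in P'$, and (3) follows.
\end{proof}

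\noindent{\em Proof of Theorem~\ref{main}.}
The case $k=1$ is a shortest path computation, so let $k\ge2$. Let $t$ and $\eps$ be as in Theorem~\ref{th:dec}, and let $t'$ be a large enough constant. For an instance $G$ and an integer $d\ge0$, the procedure $\textsc{Link}(G,d)$ works as follows.
\begin{enumerate}
\item Run the algorithm of Lemma~\ref{l:basic}. If it finds a solution, return it. Otherwise, if $d=0$, fail.
\item Call $\textsc{Link}(G',d-1)$ for every instance $G'$ with the same terminals that is obtained from some $G[X]$, $X\in\F_{t'}$, by adding at most $t'$ edges.
\item For all sets $L_1,L_2$ returned in Step~2, all $D_1,D_2\in\F_{t'}$, and all sets $B$ of at most $t$ vertices, consider the subgraph of $G$ induced by $(L_1\cap D_1)\cup B\cup(L_2\cap D_2)$. If its components that contain terminals form a solution of $G$, return that solution. If this never happens, fail.
\end{enumerate}

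Anything that the procedure returns is a solution. We prove by induction on $d$ that it does not fail if $G$ is theta-free, has a solution $P$, and has $\nu<(1-\eps)^{-d}$ essential claws. If $\nu=0$, Step~1 succeeds. So suppose that $\nu\ge1$, which forces $d\ge1$, and let $Z$ be given by Theorem~\ref{th:dec}.

At most $t+k$ components of $G_Z\sm Z$ meet $P$. Since $\eps\le1/3$, we can divide them into two groups, with unions $D_1$ and $D_2$, each containing at most $(1-\eps)\nu$ essential claws of $G_Z$. Indeed, if one component has at least $\eps\nu$ of these claws, let it be $D_1$. Otherwise add components to $D_1$ until it has at least $\eps\nu$ of them or no component is left. Note that $D_1$ and $D_2$ are anticomplete and that $P\sm(D_1\cup D_2)=Z\cap P$.

Every vertex of $P\cap N(D_1)$ lies in $Z$. So the block $G\langle D_1,P\rangle$ is obtained from $G[D_1]$ by deleting the neighborhoods of boundedly many vertices and then adding boundedly many vertices and edges. For large enough $t'$ it is therefore one of the instances of Step~2. By Lemma~\ref{l:block}, and because $G[D_1\cup P]$ is an induced subgraph of $G_Z$, the block satisfies the induction hypothesis. So Step~2 returns a solution $L_1$ of it. Let $P'\subseteq D_1\cup P$ be the solution of $G$ given by Lemma~\ref{l:block}(3).

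We have $P'\cap N(D_2)\subseteq Z\cap P$, and $G[D_2\cup P']$ is an induced subgraph of $G_Z$. So in the same way, Step~2 returns a solution $L_2$ of $G\langle D_2,P'\rangle$. With $B=P'\cap Z$ we have $P'\sm D_2=(L_1\cap D_1)\cup B$. By Lemma~\ref{l:block}(3), Step~3 succeeds. This completes the induction.

Since $\nu\le n^4$, it is enough to call $\textsc{Link}(G,d)$ with $d=O(\log n)$. Every graph in the recursion has at most $n$ vertices. Each call makes $n^{O(\log n)}$ recursive calls and otherwise takes time $n^{O(\log n)}$. The total time is $n^{O(\log^2n)}$.\hfill$\Box$

\medskip
\noindent{\em Proof of Corollary~\ref{cor}.}
For the path and the tree we may look for an inclusion-wise minimal one, which has at most $k$ leaves. In every case, the subgraph that we seek consists of a set $X$ of bounded size and boundedly many pairwise anticomplete induced paths outside $X$. Each path has at least two vertices and has no interior vertex with a neighbor in $X$.

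Try all choices of $X$ and of the ends of the paths for which the adjacencies among these vertices are the required ones. For each choice, delete all vertices of $N[X]$ other than those ends, and apply Theorem~\ref{main}.\hfill$\Box$

\section{Coloring}\label{sec:color}

We use a theorem of K\"uhn and Osthus~\cite{ko}: for every graph $F$ and integer $s$, every graph of large enough average degree has $K_{s,s}$ as a subgraph or a subdivision of $F$ as an induced subgraph. In a triangle-free graph, every $K_{3,3}$ subgraph is induced. So there is an integer $d_0$ such that every theta-free graph without triangles has average degree at most $d_0$.

The argument below is of a known type. Its first half follows the proof by Gy\'arf\'as, Hubenko and Solymosi~\cite{ghs} that dense graphs with no induced $C_4$ have large cliques. Its second half is a simple case of the sparsification used in~\cite{bbcd,gh,hmst}.

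\medskip
\noindent{\em Proof of Theorem~\ref{th:color}.}
Let $r$ be the Ramsey number $R(3,\omega+1)$. It has order $\omega^2/\log\omega$~\cite{aks,kim}. There is a graph on $r-1$ vertices with stability number at most~2 and clique number at most $\omega$. It is theta-free and needs at least $(r-1)/2$ colors, which gives the lower bound.

For the upper bound, put $\lambda=2d_0+4$, $\delta=1/(4\lambda^2)$ and $s=2/\delta$. Let $G$ be theta-free with clique number $\omega$, and let $d$ be its degeneracy. We show that $d\le s^2r/\delta$. Suppose not. By $(*)$, two non-adjacent vertices have fewer than $r$ common neighbors.

\claim{1} Every set of at most $d$ vertices spans fewer than $\delta d^2$ edges.

\pclaim{1} Otherwise there is a nonempty set $X$ with $|X|\le d$ such that $G[X]$ has minimum degree at least $\delta d$. If $\alpha(X)\ge s$, then the neighborhoods of $s$ pairwise non-adjacent vertices show that $|X|\ge s\delta d-\binom s2r>d$, a contradiction.

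So let $I$ be a maximum stable subset of $X$, with $|I|<s$. For $v\in I$, the vertices of $X$ whose only neighbor in $I$ is $v$ form a clique together with $v$. Every remaining vertex of $X$ has two neighbors in $I$. Hence $\delta d\le|X|\le s\omega+\binom s2r\le s^2r$, again a contradiction. This proves Claim~1.

\medskip
We may assume that $G$ has minimum degree $d$. Let it have $n$ vertices, ordered so that each has at most $d$ later neighbors. By Claim~1, each vertex is the first vertex of fewer than $\delta d^2$ triangles. Select every vertex independently with probability $p=\lambda/d$, and then discard the first vertex of every selected triangle. What remains is theta-free and has no triangle, so its expected number of edges is at most $d_0np/2$.

Consider an edge $uv$ with $u$ before $v$ and both ends selected. It is lost only if $u$ or $v$ is the first vertex of a selected triangle. Fewer than $2\delta d^2$ of the triangles that begin at $u$ or $v$ do not contain $uv$, and each of those needs two more vertices to be selected. A triangle that contains $uv$ and begins at $u$ needs one more vertex, and there are at most $2\delta d^2n$ such pairs of an edge and a triangle in all. So the expected number of remaining edges is at least
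\[
\frac{nd}{2}\,p^2\,(1-2\delta d^2p^2)-2\delta d^2np^3
= np\Bigl(\frac{\lambda}{4}-\frac12\Bigr)>\frac{d_0np}{2},
\]
a contradiction. Therefore $\chi(G)\le d+1=O(r)$.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{aks} M.~Ajtai, J.~Koml\'os, E.~Szemer\'edi. A note on Ramsey numbers. \emph{J. Combin. Theory Ser. A} 29 (1980).

\bibitem{bienstock} D.~Bienstock. On the complexity of testing for odd holes and induced odd paths. \emph{Discrete Math.} 90 (1991).

\bibitem{bbcd} R.~Bourneuf, M.~Buci\'c, L.~Cook, J.~Davies. On polynomial degree-boundedness. \emph{Advances in Combinatorics} (2024).

\bibitem{cppt} M.~Chudnovsky, M.~Pilipczuk, M.~Pilipczuk, S.~Thomass\'e. Quasi-polynomial time approximation schemes for the Maximum Weight Independent Set Problem in $H$-free graphs. \emph{Proc. SODA} (2020).

\bibitem{cs} M.~Chudnovsky, P.~Seymour. The three-in-a-tree problem. \emph{Combinatorica} 30 (2010).

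\bibitem{fklp} J.~Fiala, M.~Kami\'nski, B.~Lidick\'y, D.~Paulusma. The $k$-in-a-path problem for claw-free graphs. \emph{Algorithmica} 62 (2012).

\bibitem{gh} A.~Gir\~ao, Z.~Hunter. Induced subdivisions in $K_{s,s}$-free graphs with polynomial average degree. \emph{Int. Math. Res. Not.} (2025).

\bibitem{ghs} A.~Gy\'arf\'as, A.~Hubenko, J.~Solymosi. Large cliques in $C_4$-free graphs. \emph{Combinatorica} 22 (2002).

\bibitem{hmst} Z.~Hunter, A.~Milojevi\'c, B.~Sudakov, I.~Tomon. $C_4$-free subgraphs of high degree with geometric applications. Preprint (2025).

\bibitem{kim} J.~H.~Kim. The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$. \emph{Random Structures Algorithms} 7 (1995).

\bibitem{ko} D.~K\"uhn, D.~Osthus. Induced subdivisions in $K_{s,s}$-free graphs of large average degree. \emph{Combinatorica} 24 (2004).

\bibitem{mt} B.~Martins, N.~Trotignon. (Even hole, triangle)-free graphs revisited. arXiv:2604.01816 (2026).

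\bibitem{ppr} M.~Pilipczuk, M.~Pilipczuk, P.~Rz\c{a}\.zewski. Quasi-polynomial-time algorithm for Independent Set in $P_t$-free graphs via shrinking the space of induced paths. \emph{Proc. SOSA} (2021).

\bibitem{part2} M.~Radovanovi\'c, N.~Trotignon, K.~Vu\v skovi\'c. The (theta, wheel)-free graphs, Part II: structure theorem. \emph{J. Combin. Theory Ser. B} 143 (2020). arXiv:1703.08675.

\bibitem{part3} M.~Radovanovi\'c, N.~Trotignon, K.~Vu\v skovi\'c. The (theta, wheel)-free graphs, Part III: cliques, stable sets and coloring. \emph{J. Combin. Theory Ser. B} 143 (2020).

\bibitem{part4} M.~Radovanovi\'c, N.~Trotignon, K.~Vu\v skovi\'c. The (theta, wheel)-free graphs, Part IV: induced paths and cycles. \emph{J. Combin. Theory Ser. B} 146 (2021).

\bibitem{rs} N.~Robertson, P.~Seymour. Graph minors XIII: the disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63 (1995).

\bibitem{st} N.~L.~D.~Sintiari, N.~Trotignon. (Theta, triangle)-free and (even hole, $K_4$)-free graphs, Part 1: layered wheels. \emph{J. Graph Theory} 97 (2021).

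\bibitem{yan} M.~Yannakakis. Expressing combinatorial optimization problems by linear programs. \emph{J. Comput. System Sci.} 43 (1991).

\end{thebibliography}

\end{document}
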